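# Opportunistic Interference Alignment with Subpolynomially Many Users

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $K$-cell MIMO interfering multiple-access channel with time-invariant coefficients. Each base station has $M$ antennas, and each cell has $N$ users with $L$ antennas. A user knows only its own outgoing channels. In this setting, opportunistic interference alignment (OIA) is known to reach the optimal $KM$ degrees of freedom (DoF) when $N$ grows faster than $\mathrm{SNR}^{(K-1)M-L+1}$. We show that no power of SNR is needed. The full $KM$ DoF are achievable, for all $K$, $M$ and $L$, as soon as $N=\exp(\omega(\sqrt{\log \mathrm{SNR}}))$. More precisely, each cell loses only $O((\log\mathrm{SNR})^{3/2}/\log N)$ bits from $M\log\mathrm{SNR}$. Scheduling uses one feedback bit per user and controls only the leading digits of the cross gains. Each user handles the remaining digits by precoding with polynomials in those digits, which confines the total interference to a small set fixed in advance. We also show that a constant number of users suffices for any DoF below $K(M-\tfrac12)$.

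## I. Introduction

Interference alignment can remove almost the whole DoF cost of inter-cell interference in a cellular uplink [6]–[8]. For three or more cells, however, these constructions build each precoder from the channels of other users. They therefore require global channel state information (CSI).

OIA replaces this knowledge by multiuser diversity. A base station (BS) schedules users whose cross channels happen to be aligned, and each user needs only local CSI. The price is the number of users.

- For single-antenna users, Jung, Park and Shin [2] obtain $KS$ DoF, $S\le M$, with $N=\omega(\mathrm{SNR}^{(K-1)S})$.
- Yang, Shin, Jung and Paulraj [1] add transmit beamforming and lower this to $N=\omega(\mathrm{SNR}^{(K-1)S-L+1})$.
- Work on the downlink and on limited feedback arrives at power laws as well [3]–[5].

The question behind these results is how many users are needed to compensate for the absence of global CSI.

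We show that, for the time-invariant channel of [1], the required exponent is zero. Our main result, Theorem 1, gives every cell the sum rate

$$M\log\mathrm{SNR}-O\!\left(\frac{(\log\mathrm{SNR})^{3/2}}{\log N}\right).$$

Hence $KM$ DoF are achievable with $N=\mathrm{SNR}^{a}$ for every $a>0$, and with any $N=\exp(\omega(\sqrt{\log\mathrm{SNR}}))$. The scheme uses one antenna per user and no exchange of CSI between cells. Theorem 2 shows that for $S\le M-1$ the number of users need not grow at all.

The power laws arise because scheduling is asked to align the cross gains all the way down to the noise level. We use scheduling only on a vanishing fraction of their digits. The other digits are arbitrary, and only the user needs them for precoding.

The construction draws on several earlier ideas:

- polynomial precoders and shifts of their exponents [6], [8];
- alignment on the digits of a signal [11];
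- the treatment of a complex link as real links [10];
- the comparison of the entropies of sums of discrete inputs [12], [13].

In [6] and [8], transmitters use a common family of monomials in the gains of the whole network. Here each user evaluates the same polynomials at its own point, and alignment follows from a recurrence that holds at every point.

Section II gives the model and Section III the scheme. Section IV states and proves the user scaling laws, with three lemmas proved in the appendices. Section V compares them with the upper bound and with earlier schemes, and Section VI concludes.

*Notations:* Logarithms are to base 2, and $\Lambda=\log\mathrm{SNR}$. Constants in $O(\cdot)$ depend only on $K$ and $M$ unless stated otherwise. For a multi-index $\beta$, we write $|\beta|=\sum_\nu\beta_\nu$, $\beta!=\prod_\nu\beta_\nu!$ and $\binom{\zeta}{\beta}=\prod_\nu\binom{\zeta_\nu}{\beta_\nu}$. Here $\binom{x}{r}=x(x-1)\cdots(x-r+1)/r!$ for real $x$. The $\nu$th unit vector is $\mathbf e_\nu$.

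## II. System and Channel Models

There are $K\ge2$ cells. The channel from user $u$ to BS $k$ is an $M\times L$ matrix $\mathbf H_k^{[u]}$. All entries are independent $\mathcal{CN}(0,1)$ variables and stay constant during transmission. The noise is $\mathcal{CN}(0,\mathrm{SNR}^{-1})$ on each antenna.

Users have independent messages for their own BS. The total transmit power of each cell is at most 1, so adding users does not add power.

User $u$ knows only $\mathbf H_1^{[u]},\dots,\mathbf H_K^{[u]}$. Each BS knows the precoded channels arriving at its own antennas. It selects users in its own cell and assigns their code rates. Corollary 1 removes the rate assignment. We say that $d$ DoF are achieved with high probability if, for every $\epsilon>0$, the sum rate exceeds $(d-\epsilon)\Lambda$ with probability tending to one as $\mathrm{SNR}\to\infty$.

Our users send real signals from their first antenna. Separating real and imaginary parts gives BS $k$ a set $\mathcal I_k$ of $2M$ real antennas. With $\mathcal I=\bigcup_k\mathcal I_k$, the channel becomes

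$$y_i=\sum_u g_{u,i}\,x_u+z_i,\qquad i\in\mathcal I .$$

The gains $g_{u,i}$ are independent $\mathcal N(0,\tfrac12)$ variables, and the noise variance is $\sigma^2=1/(2\,\mathrm{SNR})$. For a user in cell $k$, we call $g_{u,i}$ a *direct gain* if $i\in\mathcal I_k$ and a *cross gain* otherwise.

## III. Proposed OIA with Digit Precoding

### A. Overall Procedure

**1) Initialization.** Assume that

$$C_0\sqrt\Lambda\le\log N\le\Lambda, \tag{1}$$

where $C_0$ is a large constant. If $N>\mathrm{SNR}$, the extra users are ignored. Put

$$m=\lceil\sqrt\Lambda\rceil,\quad p=2MKm,\quad b=\Big\lfloor\frac{\log N}{4MKm}\Big\rfloor,\quad Q=2^b,\quad W=mb,\quad B=Q^m=2^W .$$

We expand gains in base $Q$. A run of $m$ consecutive digits, or $W$ bits, is called a *level*.

Index the $p$ coordinates of $\mathbb Z^p$ by the pairs $(i,j)\in\mathcal I\times\{1,\dots,m\}$, and define

$$\mathcal A_d=\{\alpha\in\mathbb Z_{\ge0}^p:\ |\alpha|\le d\},\qquad n=|\mathcal A_p|=\binom{2p}{p}\le4^p .$$

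Note that $|\mathcal A_{p+1}|=\binom{2p+1}{p}\le 2n$. The set $\mathcal A_p$ will label both the $n$ time slots of a block and $n$ classes of users. Finally, put

$$\Gamma=8^{p+1},\quad A=2\Gamma nM\Lambda,\quad \kappa=\frac{2^{-3p-1}}{A},\quad F=\Big\lfloor M\log\frac{\kappa^2\,\mathrm{SNR}}{2}\Big\rfloor .$$

Since $p=O(\sqrt\Lambda)$, we have $\log(1/\kappa)=O(\sqrt\Lambda)$. Therefore

$$M\Lambda-O(\sqrt\Lambda)\le F\le M\Lambda . \tag{2}$$

When $C_0$ and $\Lambda$ are large enough in terms of $K$ and $M$, condition (1) gives $m\ge4$, $b\ge2$, $F\ge1$, and

$$\frac{\log N}{8MK}\le W\le\frac{\log N}{4MK},\qquad W\ge16p+10,\qquad 2nF(5p)^{2MK}\le N^{1/4}. \tag{3}$$

We assume this from now on. In particular,

$$\rho:=2Q/B\le2^{-W/2}\le\tfrac12 .$$

Each cell divides its users in advance into $nF$ groups of size $\lfloor N/(nF)\rfloor$. It assigns $F$ groups to each class $c\in\mathcal A_p$.

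**2) Stage 1 (one-bit feedback).** A user $u$ of class $c$ is *eligible* if each of its cross gains satisfies

$$0\le p\,g_{u,i}-\sum_{j=1}^m c_{i,j}Q^{-j}<B^{-1}. \tag{4}$$

Each user tells its BS whether it is eligible.

**3) Stage 2 (user selection and precoder design).** The BS activates the first eligible user of each group.

Consider an active user $u$ and one of its cross gains $g_{u,i}$. Expand the remainder in (4) in base $Q$ as

$$\sum_{l\ge1}\sum_{j=1}^m\delta_{i,j,l}\,Q^{-(lm+j)},\qquad \delta_{i,j,l}\in\{0,\dots,Q-1\}.$$

The user collects the $j$th digit of every level into one number,

$$\zeta_{u,(i,j)}=c_{i,j}+\sum_{l\ge1}\delta_{i,j,l}B^{-l}. \tag{5}$$

For the antennas $i$ of its own BS, it sets $\zeta_{u,(i,j)}=c_{i,j}$. This defines a point $\zeta_u\in\mathbb R^p$ that depends only on the user's class and cross gains. By construction, every cross gain satisfies

$$g_{u,i}=\frac1p\sum_{j=1}^mQ^{-j}\zeta_{u,(i,j)}. \tag{6}$$

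The user's precoder is

$$v_u(\beta)=\binom{\zeta_u}{\beta},\qquad\beta\in\mathcal A_{p+1}.$$

**4) Stage 3 (uplink communication).** In each block, active user $u$ sends one coded bit $s_u\in\{0,1\}$ by transmitting

$$x_u(\alpha)=s_u\,v_u(\alpha)/A\qquad\text{in slot }\alpha\in\mathcal A_p .$$

Lemma 1 below gives $|v_u(\alpha)|\le2\Gamma$. Hence $|x_u(\alpha)|\le1/(nF)$, and the power constraint holds. Across blocks, each user employs a random code with independent uniform bits.

### B. Sum-Rate Calculation

Fix all gains. In one block, BS $k$ receives

$$\mathbf y=\mathbf d+\mathbf w+\mathbf z\in\mathbb R^{2Mn}.$$

Here $\mathbf d$ is the signal of its own $nF$ active users, $\mathbf w$ is the signal of the other cells, and $\mathbf z$ is the noise. These three vectors are independent.

Let $\mathbf s$ be the vector of the cell's own bits. Treat $\mathbf w$ as noise. The multiple-access coding theorem [15] then gives the per-slot sum rate

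$$R_k=\frac1nI(\mathbf s;\mathbf y)=\frac{h(\mathbf y)-h(\mathbf w+\mathbf z)}{n}\ge\frac{h(\mathbf d+\mathbf z)-h(\mathbf w+\mathbf z)}{n}. \tag{7}$$

We will show that $\mathbf d$ fills almost the entire signal space and that $\mathbf w$ occupies almost none of it.

### C. Geometric Interpretation

The binomial polynomials satisfy

$$x\binom xr=(r+1)\binom x{r+1}+r\binom xr .$$

Together with (6), this gives, for every cross gain,

$$g_{u,i}\,v_u(\alpha)=\frac1p\sum_{j=1}^mQ^{-j}\Big[(\alpha_{i,j}+1)\,v_u(\alpha+\mathbf e_{i,j})+\alpha_{i,j}\,v_u(\alpha)\Big]. \tag{8}$$

The coefficients on the right do not depend on the user. Although the users have different channels, each channel acts on its own user's precoder as the same linear map.

Summing (8) over users shows that the interference on all antennas of a BS is determined by at most $2n$ sums of the form $\sum_us_uv_u(\beta)$.

These sums have little entropy. In (5), each level of $\zeta_{u,(i,j)}$ after the first holds a single base-$Q$ digit. At level $l$, a polynomial in these numbers involves products of at most $l$ digits. If the number of levels above the noise is much smaller than $m$, such products fill only a small part of each level.

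Meanwhile $\zeta_u$ is close to the class label $c$. The precoders of the $n$ classes are therefore close to a basis of $\mathbb R^n$, which lets the desired signals fill the space.

## IV. DoF Achievability

### A. Full DoF with Subpolynomially Many Users

The first lemma describes the digits of a precoder.

**Lemma 1 (Expansion of the precoder).** *Let $u$ be an active user of class $c$, and let $\beta\in\mathcal A_{p+1}$. There are integers $a_{u,l}(\beta)$ such that*

$$\beta!\,v_u(\beta)=\sum_{l\ge0}a_{u,l}(\beta)B^{-l},\qquad a_{u,0}(\beta)=\beta!\binom c\beta,\qquad|a_{u,l}(\beta)|\le\beta!\,\Gamma\,(2Q)^l .$$

*Consequently, for every $J\ge0$, the terms with $l\ge J$ contribute at most $2\Gamma\rho^J$ in absolute value to $v_u(\beta)$.*

*Proof:* See Appendix A. ∎

The next two lemmas bound the two entropies in (7). Both assume that every group contains an eligible user.

**Lemma 2 (Interference).** *For every realization of the gains, and at every BS,*

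$$h(\mathbf w+\mathbf z)\le Mn\log(4\pi e\sigma^2)+O\big(n\Lambda^{3/2}/W\big).$$

*Proof:* See Appendix B. ∎

**Lemma 3 (Desired signal).** *Fix all cross gains and a BS. With probability at least $1-2^{-n}$ over the direct gains,*

$$h(\mathbf d+\mathbf z)\ge Mn\log(4\pi\sigma^2)+n(F-2).$$

*Proof:* See Appendix C. ∎

**Theorem 1 (User scaling law: digit precoding).** *Let $K\ge2$ and $M,L\ge1$. There are constants $C_0$, $C_1$ and $\Lambda_0$, depending only on $K$ and $M$, with the following property. Suppose that $\Lambda\ge\Lambda_0$ and $C_0\sqrt\Lambda\le\log N\le\Lambda$. Then, with probability at least $1-K\big(Ne^{-N^{1/4}}+2^{-n}\big)$, every cell achieves*

$$R_k\ge M\log\mathrm{SNR}-C_1\frac{(\log\mathrm{SNR})^{3/2}}{\log N}. \tag{9}$$

*In particular, $KM$ DoF are achieved with high probability whenever*

$$N=\exp\!\big(\omega(\sqrt{\log\mathrm{SNR}})\big).$$

*Proof:* We first bound the probability that selection fails. Condition (4) asks each cross gain to lie in an interval of length $1/(pB)$. This interval is contained in $[0,1]$, because $|c|\le p$ and $Q\ge4$. On $[0,1]$, the density of a gain exceeds $1/5$.

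A user has fewer than $2MK$ cross gains. By (3), it is therefore eligible with probability at least

$$(5pB)^{-2MK}\ge(5p)^{-2MK}N^{-1/2}.$$

Each group has at least $N/(2nF)$ users. By the last inequality in (3), its expected number of eligible users is at least $N^{1/4}$. Users are independent, so the group has no eligible user with probability at most $e^{-N^{1/4}}$. There are at most $KN$ groups in the network.

Now suppose that selection succeeds. Selection and precoding depend only on cross gains, so the direct gains of the active users are still independent $\mathcal N(0,\frac12)$ variables. The bound of Lemma 3 thus holds at all BSs except with probability $K2^{-n}$.

Substituting Lemmas 2 and 3 into (7) gives

$$R_k\ge F-2-M\log e-O(\Lambda^{3/2}/W). \tag{10}$$

By (2) and (3), the right side is at least $M\Lambda-O(\sqrt\Lambda)-O(\Lambda^{3/2}/\log N)$. Since $\log N\le\Lambda$, the last term absorbs the middle one. This proves (9).

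Finally, if $\log N/\sqrt\Lambda\to\infty$, the loss in (9) is $o(\Lambda)$ and the failure probability tends to zero. ∎

**Remark 1.** With $N=\mathrm{SNR}^a$ for any fixed $0<a\le1$, the loss is $O(\sqrt{\log\mathrm{SNR}}/a)$ bits per cell. The infimum of the exponents that allow $KM$ DoF is therefore zero, for every antenna configuration.

The rates in Theorem 1 are assigned by the serving BS. The next corollary shows that this feedback is not needed for the DoF conclusion.

**Corollary 1 (Fixed rates).** *There is a constant $C_2$, depending only on $K$ and $M$, with the following property. Under the assumptions of Theorem 1, let $\epsilon=C_2\sqrt\Lambda/\log N<1$. Let all active users transmit at a common rate below $1-\sqrt\epsilon$ bits per block. Then, with the probability stated in Theorem 1, every BS can decode all but a fraction $\sqrt\epsilon$ of its $nF$ active users.*

*Proof:* By (2), (3) and (10), we can choose $C_2$ so that $H(\mathbf s\mid\mathbf y)\le\epsilon nF$. For a set $\mathcal S$ of active users of the cell, define

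$$f(\mathcal S)=I(\mathbf s_{\mathcal S};\mathbf y\mid\mathbf s_{\mathcal S^c})\ge|\mathcal S|-\epsilon nF .$$

Put $R=1-\sqrt\epsilon$, and let $\mathcal S_0$ minimize $f(\mathcal S)-R|\mathcal S|$. The empty set shows that the minimum is at most zero. Hence $|\mathcal S_0|\le\sqrt\epsilon\,nF$.

Let $\mathcal D$ be the complement of $\mathcal S_0$. For every $\mathcal T\subseteq\mathcal D$, the chain rule and minimality give

$$I(\mathbf s_{\mathcal T};\mathbf y\mid\mathbf s_{\mathcal D\setminus\mathcal T})=f(\mathcal S_0\cup\mathcal T)-f(\mathcal S_0)\ge R|\mathcal T| .$$

These are the multiple-access conditions for decoding $\mathcal D$ while treating all other users as noise. ∎

The decoded throughput can thus approach $(1-\sqrt\epsilon)^2F$ bits per slot. This is $(M-o(1))\Lambda$ when $\epsilon\to0$. The only message a user then receives from its BS is whether it has been selected.

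### B. A Constant Number of Users

If each BS gives up one real dimension, a linear version of the same idea works without scheduling.

**Theorem 2 (User scaling law: linear precoding).** *Let $q\ge1$ be an integer and let $p'=K(2M-1)$. With $N=(2M-1)q^{p'}$ users per cell, local CSI and zero-forcing receivers, the network almost surely achieves*

$$\mathrm{DoF}\ge K\Big(M-\frac12\Big)\Big(\frac q{q+1}\Big)^{p'}.$$

*Thus any DoF below $K(M-\frac12)$, and in particular $KS$ for $S\le M-1$, is achievable with $N$ independent of SNR.*

*Proof:* Label the real antennas of BS $k$ by $(k,0),\dots,(k,2M-1)$. User $u$ forms a point $\zeta_u\in\mathbb R^{p'}$ with coordinates indexed by $(k,r)$, $r\ge1$. For every BS $k$ other than its own, it sets

$$\zeta_{u,(k,r)}=g_{u,(k,r)}/g_{u,(k,0)} .$$

It draws the coordinates of its own BS independently from $\mathcal N(0,1)$.

In slot $\alpha\in\{0,\dots,q\}^{p'}$, the user sends $\zeta_u^\alpha=\prod_\nu\zeta_{u,\nu}^{\alpha_\nu}$ times a real Gaussian symbol. The signal is scaled to meet the power constraint, by a factor independent of SNR. BS $k$ forms the $N$ quantities

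$$y_{(k,r)}(\alpha)-y_{(k,0)}(\alpha+\mathbf e_{k,r}),\qquad1\le r\le2M-1,\quad\alpha\in\{0,\dots,q-1\}^{p'}.$$

Up to the scaling factor, user $u$ enters them with coefficients $t_{u,r}\zeta_u^\alpha$, where

$$t_{u,r}=g_{u,(k,r)}-g_{u,(k,0)}\,\zeta_{u,(k,r)} .$$

For users of other cells, every $t_{u,r}$ is zero.

For users of cell $k$, the pairs $(t_u,\zeta_u)$ are independent and each has a density. The $N$ monomials $t_r\zeta^\alpha$ are linearly independent polynomials. Hence the coefficient vector of a user lies in any fixed hyperplane of $\mathbb R^N$ with probability zero. By induction, the $N$ coefficient vectors are almost surely linearly independent.

Zero forcing now gives each user $\frac12\Lambda-O(1)$ bits per $(q+1)^{p'}$ slots, where the constant depends on the gains and on $q$ but not on SNR. Summing over the $KN$ users proves the claim. ∎

## V. Comparison with Upper Bounds and Existing Schemes

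### A. Upper Bound for DoF

Reveal the signals of all other cells to BS $k$. Under the per-cell power constraint, its sum rate is at most

$$M\log\Big(1+\mathrm{SNR}\,\max_u\big\|\mathbf H_k^{[u]}\big\|^2\Big).$$

For fixed $M$ and $L$, the maximum is $O(\log N)$ with high probability as $N\to\infty$. No scheme therefore exceeds $KM$ DoF when $N$ is at most polynomial in SNR, even with global CSI. Theorem 1 attains this bound.

### B. DoF Comparison with Existing Methods

| Scheme | Transmitter CSI | DoF | Users per cell |
|---|---|---|---|
| Real alignment [8], $M=L=1$ | global | tends to $K$ | $N\to\infty$ |
| Single-antenna OIA [2] | local | $KS$ | $\omega(\mathrm{SNR}^{(K-1)S})$ |
| SVD-based OIA [1] | local | $KS$ | $\omega(\mathrm{SNR}^{(K-1)S-L+1})$ |
| Theorem 2 | local | any value below $K(M-\frac12)$ | constant |
| Theorem 1 | local | $KM$ | $\exp(\omega(\sqrt{\log\mathrm{SNR}}))$ |

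With two cells and $L=M$, a user can invert its single cross matrix, so local CSI already allows exact alignment [7], [9]. With more cells, a user faces several unrelated cross matrices. Identity (8) handles all of them at once.

### C. Delay and Complexity

The schemes of [1] and [2] work in a single slot with linear receivers. The scheme of Theorem 1 uses blocks of $n=2^{O(\sqrt{\log\mathrm{SNR}})}$ slots, activates $nF$ users per cell, and relies on multiuser decoding. It also needs the gains to stay constant across these slots.

We have not optimized the constants. The result is a statement about the scaling law, and we claim no gain at moderate SNR.

## VI. Conclusion

In the time-invariant MIMO uplink, local CSI and $\exp(\omega(\sqrt{\log\mathrm{SNR}}))$ users per cell suffice for the interference-free $KM$ DoF. A constant number of users suffices to come arbitrarily close to $K(M-\frac12)$. The polynomial user scaling laws of OIA are therefore not limits of the channel or of local CSI.

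We have not proved a matching lower bound on $N$. It remains open whether every $N\to\infty$ gives $KM$ DoF with local CSI. Our construction uses selection to make certain sets of real numbers grow slowly under sums and products. The discretized ring theorem [14] limits such behavior for sets that are not concentrated, which suggests, but does not prove, that some selection is necessary.

## Appendix A: Proof of Lemma 1

Replace $B^{-1}$ in (5) by a formal variable $\tau$. Then

$$\beta!\,v_u(\beta)=\prod_\nu\prod_{r=0}^{\beta_\nu-1}(\zeta_{u,\nu}-r)$$

is a power series in $\tau$ with integer coefficients. Its constant term is $\beta!\binom c\beta$.

The factor $\zeta_{u,\nu}-r$ has constant term $c_\nu-r$, and its other coefficients lie in $[0,Q)$. In absolute value, its coefficients are therefore bounded by those of

$$\frac{c_\nu+r+1}{1-Q\tau}.$$

The product of the numerators is

$$\prod_\nu\frac{(c_\nu+\beta_\nu)!}{c_\nu!}=\beta!\prod_\nu\binom{c_\nu+\beta_\nu}{\beta_\nu}\le\beta!\,2^{|c|+|\beta|}\le\beta!\,2^{2p+1}.$$

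The coefficient of $\tau^l$ in $(1-Q\tau)^{-|\beta|}$ is at most $2^{|\beta|+l}Q^l\le2^{p+1}(2Q)^l$. Hence

$$|a_{u,l}(\beta)|\le\beta!\,2^{3p+2}(2Q)^l\le\beta!\,\Gamma(2Q)^l .$$

Since $\rho=2Q/B\le\frac12$, the series converges absolutely at $\tau=B^{-1}$. After division by $\beta!$, its tail from $l=J$ is at most $\Gamma\sum_{l\ge J}\rho^l\le2\Gamma\rho^J$. ∎

## Appendix B: Proof of Lemma 2

Let $\mathcal U$ be the set of active users outside cell $k$, so that $|\mathcal U|\le KnF$. Define

$$\mu(\beta)=\sum_{u\in\mathcal U}s_uv_u(\beta),\qquad\beta\in\mathcal A_{p+1}.$$

For $u\in\mathcal U$ and $i\in\mathcal I_k$, the gain $g_{u,i}$ is a cross gain. By (8),

$$w_i(\alpha)=\frac1{pA}\sum_{j=1}^mQ^{-j}\Big[(\alpha_{i,j}+1)\,\mu(\alpha+\mathbf e_{i,j})+\alpha_{i,j}\,\mu(\alpha)\Big]. \tag{11}$$

**Truncation at the noise level.** Let $J$ be the least positive integer with $K\rho^J\le\sigma$. We have $\log(1/\rho)\ge W/2$ and $W\le\Lambda$. For large $\Lambda$, we also have $\log(K/\sigma)\le\Lambda$. Hence

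$$J\le3\Lambda/W. \tag{12}$$

For $0\le l<J$ and $\beta\in\mathcal A_{p+1}$, define

$$T_l(\beta)=\sum_{u\in\mathcal U}s_u\,a_{u,l}(\beta)\in\mathbb Z,\qquad\bar\mu(\beta)=\frac1{\beta!}\sum_{l<J}T_l(\beta)B^{-l}.$$

Let $\mathbf T$ be the array of all the $T_l(\beta)$. Let $\bar{\mathbf w}$ be given by (11) with $\bar\mu$ in place of $\mu$. Then $\bar{\mathbf w}$ is a function of $\mathbf T$ that does not involve the gains.

By Lemma 1 and the bound $F\le M\Lambda$,

$$|\mu(\beta)-\bar\mu(\beta)|\le KnF\cdot2\Gamma\rho^J\le KA\rho^J .$$

In (11), we have $2\alpha_{i,j}+1\le3p$ and $\sum_jQ^{-j}\le\frac13$. Therefore

$$|w_i(\alpha)-\bar w_i(\alpha)|\le K\rho^J\le\sigma\qquad\text{for all }i,\alpha. \tag{13}$$

**Counting the arrays.** By Lemma 1, each $T_l(\beta)$ takes at most $3KnF\,\Gamma\,\beta!\,(2Q)^J$ values. Thus

$$H(\mathbf T)\le J\sum_{\beta\in\mathcal A_{p+1}}\Big[\log(3KnF\Gamma)+J(b+1)+\log\beta!\Big]. \tag{14}$$

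The first term in brackets is $O(\sqrt\Lambda)$. By (12), the second is at most $6\Lambda b/W=6\Lambda/m\le6\sqrt\Lambda$.

We bound the third term on average. For $1\le d\le p+1$,

$$\frac{|\mathcal A_{d-1}|}{|\mathcal A_d|}=\frac d{p+d}\le\frac23 .$$

For $r\le p+1$, the elements of $\mathcal A_{p+1}$ with $\beta_\nu\ge r$ are in bijection with $\mathcal A_{p+1-r}$. They therefore form a fraction at most $(2/3)^r$ of $\mathcal A_{p+1}$. Since $\log\beta_\nu!=\sum_{r\le\beta_\nu}\log r$, the average of $\log\beta!$ is at most

$$p\sum_{r\ge1}(2/3)^r\log r\le p\sum_{r\ge1}r\,(2/3)^r=6p=O(\sqrt\Lambda).$$

Using $|\mathcal A_{p+1}|\le2n$ and (12) in (14), we obtain

$$H(\mathbf T)=O(n\Lambda^{3/2}/W).$$

**The entropy bound.** By (13) and the independence of the noise, each of the $2Mn$ coordinates of $\mathbf w-\bar{\mathbf w}+\mathbf z$ has second moment at most $2\sigma^2$. Hence

$$h(\mathbf w+\mathbf z)\le H(\mathbf T)+h(\mathbf w-\bar{\mathbf w}+\mathbf z\mid\mathbf T)\le H(\mathbf T)+Mn\log(4\pi e\sigma^2).\qquad∎$$

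## Appendix C: Proof of Lemma 3

**Independence of the classes.** Let $\mathbf v_u=(v_u(\alpha))_{\alpha\in\mathcal A_p}$. Choose any set $\mathcal C$ of classes, and one active user of the cell from each class in $\mathcal C$. We claim that the matrix with columns $\mathbf v_u/A$ has smallest singular value at least $\kappa$.

Let $\mathbf V$ be the $n\times n$ matrix with entries $V_{\alpha,c}=\binom c\alpha$, for $\alpha,c\in\mathcal A_p$. If $c\in\mathcal A_p$, then every $\alpha$ with $0\le\alpha\le c$ lies in $\mathcal A_p$. Binomial inversion in each coordinate therefore gives

$$(\mathbf V^{-1})_{c,\alpha}=(-1)^{|\alpha|-|c|}\binom\alpha c .$$

These entries are at most $2^p$ in absolute value, so $\|\mathbf V^{-1}\|\le n2^p\le2^{3p}$. Every set of columns of $\mathbf V$ thus has smallest singular value at least $2^{-3p}$.

By Lemma 1 with $J=1$, a user of class $c$ satisfies $|v_u(\alpha)-V_{\alpha,c}|\le2\Gamma\rho$. Replacing the columns of $\mathbf V$ in $\mathcal C$ by the chosen precoders changes the matrix, in norm, by at most

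$$2n\Gamma\rho\le2^{5p+4-W/2}\le2^{-3p-1},$$

where the last step uses (3). The smallest singular value remains at least $2^{-3p-1}=A\kappa$, which proves the claim.

**A collision bound.** Fix the direct gains, and let $\pi$ denote the density of $\mathbf d+\mathbf z$ in this paragraph only. Jensen's inequality bounds $h(\mathbf d+\mathbf z)$ from below by minus the logarithm of the squared $L^2$ norm of this density. Evaluating the Gaussian integral gives

$$h(\mathbf d+\mathbf z)\ge Mn\log(4\pi\sigma^2)-\log\Xi,\qquad\Xi=\mathbb E_{\mathbf s,\mathbf s'}\exp\!\Big(-\frac{\|\mathbf d(\mathbf s)-\mathbf d(\mathbf s')\|^2}{4\sigma^2}\Big), \tag{15}$$

where $\pi$ in (15) is the usual constant and $\mathbf s'$ is an independent copy of $\mathbf s$.

Now fix $\mathbf s$ and $\mathbf s'$, and average over the direct gains. On each of the $2M$ real antennas, the difference $\mathbf d(\mathbf s)-\mathbf d(\mathbf s')$ is a centered Gaussian vector with covariance

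$$\boldsymbol\Sigma=\frac1{2A^2}\sum_{u:\,s_u\ne s_u'}\mathbf v_u\mathbf v_u^{T}.$$

These $2M$ vectors are independent. Since $2\sigma^2=1/\mathrm{SNR}$, the exponential in (15) has mean

$$\det(\mathbf I+\mathrm{SNR}\,\boldsymbol\Sigma)^{-M}.$$

Let $\mathcal C$ be the set of classes containing a user with $s_u\ne s_u'$. Keep one such user from each of these classes in the sum defining $\boldsymbol\Sigma$. The claim above shows that $\boldsymbol\Sigma$ has at least $|\mathcal C|$ eigenvalues of size at least $\kappa^2/2$. By the definition of $F$,

$$\det(\mathbf I+\mathrm{SNR}\,\boldsymbol\Sigma)^{-M}\le\Big(\frac{\kappa^2\,\mathrm{SNR}}2\Big)^{-M|\mathcal C|}\le2^{-F|\mathcal C|}.$$

Each class has $F$ active users. It therefore lies outside $\mathcal C$ with probability $2^{-F}$, independently of the other classes. Averaging over $\mathbf s$ and $\mathbf s'$ gives

$$\mathbb E\,\Xi\le(2^{-F}+2^{-F})^n=2^{-n(F-1)}.$$

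By Markov's inequality, $\Xi\le2^{-n(F-2)}$ with probability at least $1-2^{-n}$. Substituting this into (15) proves the lemma. ∎
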